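\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\subjclass[2020]{32W20, 32U05}
\keywords{Monge-Amp\`ere type equations, Cegrell's classes, Perron's method}

\begin{document}

\title[Perron's method with non-K\"ahler forms]{Perron's method for complex Monge-Amp\`ere equations with non-K\"ahler forms}
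\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Salouf's existence and uniqueness theorem for $(\omega+dd^cu)^n=F(u,\cdot)\,d\mu$ in the Cegrell classes of a strictly pseudoconvex domain, where $\omega$ is a smooth real $(1,1)$-form that need not be closed. Both parts follow from one criterion for supersolutions, obtained by freezing $\omega$ on small balls. The bounded theory for non-closed forms, on which the original proof rests, is not used. We also shorten the description of the range of $(dd^c\cdot)^n$ on weighted energy classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb C^n$ be a bounded strictly pseudoconvex domain, and let $\omega$ be a smooth real $(1,1)$-form near $\bar\Omega$, with no assumption of closedness or positivity. We consider the equation
\begin{equation}\label{eq}
(\omega+dd^cu)^n=F(u,\cdot)\,d\mu .
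\end{equation}
The positive Radon measure $\mu$ is \emph{non-pluripolar}, that is, it charges no pluripolar set. The function $F:\mathbb R\times\Omega\to[0,+\infty)$ is bounded and measurable, and $t\mapsto F(t,z)$ is continuous and non-decreasing.

For $\omega=0$ and $F=1$, Ko{\l}odziej \cite{Kol95} showed that a bounded subsolution yields a bounded solution, and Cegrell \cite{Ceg98,Ceg04,Ceg08} developed the theory of unbounded solutions. General $F$ were treated in \cite{Kol00,CK06,Cz09}. Ko{\l}odziej and Nguyen \cite{KN15,KN23a,KN23b} obtained bounded solutions for Hermitian $\omega$, and Salouf \cite{Sal23} solved \eqref{eq} in the following classes.

Fix a smooth strictly plurisubharmonic (psh) defining function $\rho$ of $\Omega$ with $-dd^c\rho\le\omega\le dd^c\rho$, and a maximal function $\phi\in\E(\Omega)\cap C^0(\bar\Omega)$. Given a Cegrell class $\K(\Omega)$, let $\K(\Omega,\omega,\phi)$ be the set of $\omega$-psh functions $u$ such that
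\[
\phi+\tilde u\le u+\rho\le\phi\quad\text{for some }\tilde u\in\K(\Omega).
\]
Here $\K$ is one of $\mathcal F$, $\mathcal F^a$, $\E_p$, $\E_\chi$, $\N$, $\N^a$, whose definitions are recalled in Section \ref{sec2}. Our purpose is to give a simpler proof of the main theorem of \cite{Sal23}, which is Theorem C there.

\begin{thmA}[Theorem \ref{exist}]
If $\mu\le(dd^cw)^n$ for some $w\in\K(\Omega)$, then \eqref{eq} has exactly one solution in $\K(\Omega,\omega,\phi)$.
\end{thmA}

The proof in \cite{Sal23} truncates $\mu$ and invokes the bounded case \cite[Theorem 2.3]{KN23b}. That result is obtained by Schauder's fixed point theorem from \cite[Theorem 3.1]{KN23a}. The latter needs the smooth solutions of Guan and Li \cite{GL10}, the continuous solutions of \cite{KN15}, and a convergence theory for non-monotone sequences of solutions. For later subsolution theorems on compact Hermitian manifolds, see \cite{ALS25,BLZ26}.

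Our proof bypasses this chain and treats bounded and unbounded solutions at once. It quotes no result about non-closed forms or about equations involving $F$. The only solvability statement it uses is the theorem of \cite{Kol95}, for bounded solutions of $(dd^cV)^n=\nu$ on a ball.

Uniqueness comes from the comparison principle of \cite[Theorem D]{Sal23}, which we also prove.

\begin{thmB}[Theorem \ref{comp}]
Let $\mu\le\nu$ be non-pluripolar positive Radon measures. Suppose that $u\in\N(\Omega,\omega,\phi)$ solves \eqref{eq}, and that $v\in\E(\Omega,\omega)$ satisfies $(\omega+dd^cv)^n=F(v,\cdot)\,d\nu$ and $\limsup_{z\to\partial\Omega}(v-\phi)\le0$. Then $v\le u$.
\end{thmB}

The idea is as follows. On a small ball $B$, the form $\omega$ is within $\eps$ of a constant, hence closed, form. If $u$ lies above all local subsolutions for a measure $\nu$, we compare it with the solution of the closed problem in $B$ and find that
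\[
(\omega+dd^cu)^n(B)\le\nu(B)+2n\eps\,\sigma(B).
\]
The measure $\sigma$ depends neither on $B$ nor on $\eps$, so $(\omega+dd^cu)^n\le\nu$. This is Proposition \ref{crit}. Applied to the Perron envelope it gives existence, and applied to the largest negative psh function below $u-v$ it gives uniqueness.

Freezing coefficients is a standard device for elliptic equations, but we have not seen it used in this way for \eqref{eq}. The Perron family is handled as in \cite[Section 3]{KN23b}, where local solvability for the non-closed form is an input. The use of the envelope of $u-v$ comes from \cite{Sal23}, which credits \cite{LN22}. Lemma \ref{loc} is a relative of the modified comparison principle in \cite{KN15}.

The remaining result of \cite{Sal23}, Theorem A there, concerns $\omega=0$. It too has a short proof.

\begin{thmC}[Theorem \ref{energy}]
Let $\chi$ be a moderate weight. A positive Radon measure equals $(dd^cu)^n$ for some $u\in\E_\chi(\Omega)$ if and only if $\chi(v)$ is integrable with respect to it for every $v\in\E_\chi(\Omega)$.
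\end{thmC}

Convex and homogeneous weights are due to Benelkourchi \cite{Ben09,Ben15}. For concave weights, \cite{Sal23} adapts an envelope argument from \cite{DDL23}. We replace that argument by a dilation.

Section \ref{sec2} lists the classical facts that we use, and Section \ref{sec3} defines $(\omega+dd^c\cdot)^n$. Theorems A and B are proved in Section \ref{sec4}, and Theorem C in Section \ref{sec5}.

Throughout, $\beta=dd^c|z|^2$ and $\omega_u=\omega+dd^cu$. ``Near $\partial D$'' means outside a compact subset of $D$.

\section{Cegrell's classes}\label{sec2}

\subsection{Definitions and classical results}
The class $\E_0(\Omega)$ consists of the bounded psh functions with zero boundary values and finite total Monge-Amp\`ere mass. A psh function is in $\mathcal F(\Omega)$ if it is a decreasing limit of functions in $\E_0(\Omega)$ with bounded masses. A negative psh function is in $\E(\Omega)$ if it agrees locally with members of $\mathcal F(\Omega)$, and it is in $\N(\Omega)$ if moreover its least maximal psh majorant is $0$. The superscript $a$ indicates a non-pluripolar Monge-Amp\`ere measure.

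Call a continuous non-decreasing function $\chi:(-\infty,0]\to(-\infty,0]$ a \emph{moderate weight} if $\chi(-\infty)=-\infty$ and, for some $M>0$,
\begin{equation}\label{mod}
|\chi(ct)|\le c^M|\chi(t)|\qquad(c\ge1,\ t\le0).
\end{equation}
Convex weights satisfy \eqref{mod} with $M=1$. The concave weights $\mathcal W_M^+$ of \cite{GZ07,Sal23} satisfy it too, by integration of $|t\chi'|\le M|\chi|$. Put $E_\chi(u)=\int_\Omega|\chi(u)|(dd^cu)^n$. A psh function is in $\E_\chi(\Omega)$ if it is a decreasing limit of functions in $\E_0(\Omega)$ with bounded $E_\chi$. The weight $-|t|^p$ gives $\E_p(\Omega)$.

Each class $\K$ listed in the introduction, with $\chi$ moderate, is a convex cone with
\begin{equation}\label{cone}
\E_0(\Omega)\subset\K(\Omega)\subset\N(\Omega);
\end{equation}
see \cite{Ceg04,Ceg08,Ben09,HH11}. Theorem A uses nothing else about $\K$.

For an open set $D$, let $\D(D)$ be the set of psh functions that locally belong, up to a constant, to the class $\E$ of a ball. Then $\E(\Omega)=\D(\Omega)\cap\PSH^-(\Omega)$ \cite{Blo06}. Below, $T$ denotes a product $dd^cU_2\wedge\dots\wedge dd^cU_n$ with $U_i\in\D(D)$.

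\begin{itemize}
\item[(F1)] $\D(D)$ is a convex cone. It contains the locally bounded psh functions and all psh majorants of its members. On it, $dd^cU\wedge T$ is a positive Radon measure, symmetric and multilinear in the $n$ potentials. This measure is weakly continuous along sequences that decrease, or increase almost everywhere, to members of $\D(D)$ \cite{Ceg04,Ceg08,Ceg12}.
\item[(F2)] If $U,V\in\D(D)$, then $dd^c\max(U,V)\wedge T=dd^cU\wedge T$ on $\{U>V\}$ \cite[Theorem 4.1]{KH09}.
\item[(F3)] If $U\in\D(D)$ and $(dd^cU)^n$ is non-pluripolar, then so is $dd^cU\wedge T$ \cite[Lemma 4.4]{ACCH09}. In particular $\beta\wedge T$ is non-pluripolar.
\item[(F4)] Let $D$ be strictly pseudoconvex and let $\underline V$ be a bounded psh function on $D$ with continuous boundary values. If $0\le\nu\le(dd^c\underline V)^n$, then some bounded psh function $V$ with the same boundary values solves $(dd^cV)^n=\nu$ \cite{Kol95}. By the Bedford--Taylor comparison principle \cite{BT82}, $V$ majorizes every bounded psh function $V'$ with $(dd^cV')^n\ge\nu$ and $\limsup_{z\to\partial D}(V'-V)\le0$.
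\item[(F5)] A negative psh majorant of a member of $\N(\Omega)$ is in $\N(\Omega)$. If $h\in\N(\Omega)$ and $(dd^ch)^n=0$, then $h=0$ \cite{Ceg08}.
\end{itemize}

\subsection{Comparison of masses}
We need three standard consequences of Stokes' theorem.

\begin{lemma}\label{mass}
Let $U,V\in\D(D)$, and write $m_k(U)=\int_D(dd^cU)^k\wedge\beta^{n-k}$.
\begin{itemize}
\item[(i)] If $U=V$ near $\partial D$, then $\int_Ddd^cU\wedge T=\int_Ddd^cV\wedge T$, and $m_k(U)=m_k(V)$.
\item[(ii)] If $U\le V$, and for each $t>0$ we have $V\le U+t$ near $\partial D$, then $m_k(V)\le m_k(U)$.
\item[(iii)] If $V\le U$ near $\partial D$ and $(dd^cU)^n$ is non-pluripolar, then
\[
\int_{\{U<V\}}dd^cV\wedge T\le\int_{\{U<V\}}dd^cU\wedge T.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\eta$ be a cut-off function equal to $1$ near the closure of $\{U\ne V\}$. After regularizing all potentials, Stokes' theorem gives $\int\eta\,dd^c(U-V)\wedge T=0$, and this passes to the limit by (F1). The two measures agree where $\eta\ne1$. For $m_k$, change one factor at a time.

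(ii) By (i), $m_k(\max(U+t,V))=m_k(U)$, and $\max(U+t,V)\searrow V$ as $t\searrow0$.

(iii) Shrinking $D$, we may assume that all masses are finite. Apply (i) to $U$ and $\max(U,V-t)$, where $t>0$. By (F2),
\[
\int_{\{U<V-t\}}dd^cV\wedge T\le\int_Ddd^cU\wedge T-\int_{\{U>V-t\}}dd^cU\wedge T=\int_{\{U\le V-t\}}dd^cU\wedge T.
\]
The last set lies in $\{U<V\}\cup\{U=-\infty\}$. Use (F3) and let $t\searrow0$.
\end{proof}

\section{The operator $(\omega+dd^c\cdot)^n$}\label{sec3}

For open $D\subset\Omega$, let $\D(D,\omega)$ be the set of $\omega$-psh functions $u$ on $D$ with $u+\rho\in\D(D)$. By (F1), $u+q\in\D(D)$ for every smooth $q$ such that $u+q$ is psh. The class $\E(\Omega,\omega)$ consists of those $u\in\D(\Omega,\omega)$ with $u+\rho\le0$.

The operator is defined as in \cite{Sal23}. Choose linear functions $\ell_i$ such that the forms $dd^c|\ell_i|^2$ are a basis of the constant real $(1,1)$-forms. Then
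\[
\omega_u=dd^c(u+\rho)+\sum_if_i\,dd^c|\ell_i|^2
\]
with smooth $f_i$. Expanding, we obtain $\omega_u^n$ as a finite sum of mixed Monge-Amp\`ere measures with smooth coefficients. It therefore inherits the monotone continuity in (F1) and the locality in (F2). Mixed products of such currents are defined in the same way.

By (F1), each of these products is the weak limit of the products of the convolutions of its factors with a standard kernel. So it is independent of the choices made, and pointwise inequalities between semi-positive forms remain valid. Thus the products are positive and monotone in each factor. Also, $a'^n-a^n=(a'-a)\wedge\sum_{j=0}^{n-1}a^j\wedge a'^{\,n-1-j}$ gives
\begin{equation}\label{pert}
0\le a\le a'\le a+\eps\beta\quad\Longrightarrow\quad a^n\le a'^n\le a^n+n\eps\,\beta\wedge a'^{\,n-1}.
\end{equation}

The next lemma is the usual form of Demailly's inequality.

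\begin{lemma}\label{max}
Let $u,v\in\D(D,\omega)$, and let $\lambda_1\le\omega_u^n$ and $\lambda_2\le\omega_v^n$ be non-pluripolar positive measures. Then
\[
\omega_{\max(u,v)}^n\ge\one_{\{u\ge v\}}\lambda_1+\one_{\{u<v\}}\lambda_2.
\]
\end{lemma}

\begin{proof}
By locality, $\omega^n_{\max(u+t,v)}\ge\one_{\{u+t>v\}}\lambda_1+\one_{\{u+t<v\}}\lambda_2$. Let $t\searrow0$.
\end{proof}

\section{Degenerate complex Monge-Amp\`ere equations}\label{sec4}

For a ball $B=B(x,r)\Subset\Omega$, put $\psi_B=|z-x|^2-r^2$, so that $dd^c\psi_B=\beta$. Let $u\in\D(\Omega,\omega)$ and $v\in\D(B,\omega)$. We write $v\preceq u$ if $\limsup_{B\ni z\to\zeta}v(z)\le u(\zeta)$ for all $\zeta\in\partial B$. In that case $v$ is bounded above. Moreover the function $u\vee v$, equal to $\max(u,v)$ in $B$ and to $u$ elsewhere, belongs to $\D(\Omega,\omega)$.

``For all small balls'' means for all $B\Subset\Omega$ with radius below some positive number. Given $\eps>0$, uniform continuity of $\omega$ provides, for all small balls, a real quadratic polynomial $q$ with
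\begin{equation}\label{freeze}
dd^cq\le\omega\le dd^cq+\eps\beta\quad\text{near }\bar B.
\end{equation}
Indeed, take $dd^cq=\omega(x)-\eps\beta/2$.

\subsection{A criterion for supersolutions}

\begin{prop}\label{crit}
Let $u\in\D(\Omega,\omega)$, and let $\nu$ be a non-pluripolar positive measure with $\nu\le(dd^cw)^n$ for some $w\in\E(\Omega)$. Suppose that for each $\eps>0$ and all small balls $B$,
\begin{equation}\label{star}
v\in\D(B,\omega),\quad v\preceq u,\quad\omega_v^n\ge\nu\quad\Longrightarrow\quad v+\eps\psi_B\le u\ \text{ in }B.
\end{equation}
Then $\omega_u^n\le\nu$.
\end{prop}

\begin{proof}
Fix $0<\eps<1/3$ and a small ball $B$, write $\psi=\psi_B$, and take $q$ as in \eqref{freeze}. The function $U=u+q+\eps\psi$ is psh near $\bar B$, and $\omega_u\le dd^cU\le\omega_u+\eps\beta$.

We first solve the closed problem in $B$. Let $U_j$ be smooth psh functions near $\bar B$ with $U_j>U$ and $U_j\searrow U$. Put $\nu_j=\one_{\{w>j\psi\}}\nu$, so that $\nu_j\nearrow\nu$ in $B$. By (F2), the bounded function $U_j+\max(w,j\psi)$ is a subsolution for $\nu_j$. Hence (F4) gives bounded psh functions $V_j$ on $B$ with
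\[
(dd^cV_j)^n=\nu_j,\qquad V_j=U_j\ \text{ on }\partial B,\qquad V_j\ge V_{j+1}\ge U+w.
\]
Their limit $V$ lies in $\D(B)$ and satisfies $(dd^cV)^n=\nu$ and $V-q\preceq u$.

Put $W=\max(U,V)$. Since $V_j>U$ near $\partial B$, Lemma \ref{mass}(i) shows that $(dd^c\max(U,V_j))^n$ has mass $\nu_j(B)$. In the limit,
\begin{equation}\label{W}
\int_B(dd^cW)^n\le\nu(B).
\end{equation}
By \eqref{freeze}, $\omega_{V-q}\ge dd^cV$. So \eqref{star} applies to $v=V-q$ and gives $V\le U-2\eps\psi$. Therefore
\[
U+2\eps\psi\le W+2\eps\psi\le U .
\]
These three functions differ by at most $2\eps|\psi|$, so Lemma \ref{mass}(ii) applies to both inequalities. With \eqref{pert} and \eqref{W} we obtain
\begin{align*}
\int_B\omega_u^n\le\int_B(dd^cU)^n&\le\int_B(dd^cW+2\eps\beta)^n\\
&\le\nu(B)+2n\eps\int_B\beta\wedge(dd^cW+2\eps\beta)^{n-1}\\
&\le\nu(B)+2n\eps\int_B\beta\wedge(dd^cU+2\eps\beta)^{n-1}\\
&\le\nu(B)+2n\eps\,\sigma(B),
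\end{align*}
where $\sigma=\beta\wedge(\omega_u+\beta)^{n-1}$ is a fixed Radon measure on $\Omega$.

This holds for all small balls $B(x,r)$. Divide by the volume of the ball, integrate in $x$ against a non-negative test function, and let $r\to0$. The result is $\omega_u^n\le\nu+2n\eps\sigma$. Now let $\eps\to0$.
\end{proof}

\subsection{The comparison principle}
On a small ball, comparison holds up to an error of the size allowed in \eqref{star}.

\begin{lemma}\label{loc}
Given $\delta>0$, the following holds for all small balls $B$, with smallness depending only on $\delta$ and $\omega$. Let $u,v\in\D(\Omega,\omega)$ satisfy $v\le u$ outside $B$. If $\omega_u^n$ is non-pluripolar and $\omega_u^n\le\omega_v^n$ on $\{u<v\}$, then $v+\delta\psi_B\le u$ in $B$.
\end{lemma}

\begin{proof}
Put $\eps=\delta/(3n)$, and let $B'\Subset\Omega$ be a slightly larger concentric ball. Adding $2\eps|z|^2$ to the polynomial in \eqref{freeze}, we get $q$ with $\omega+\eps\beta\le dd^cq\le\omega+2\eps\beta$ on $B'$. Set
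\[
a=dd^c(u+q),\qquad b=dd^c(v+q),\qquad G=\{z\in B':u<v+\delta\psi_{B'}\}.
\]
Note that $G\subset B\cap\{u<v\}$. By \eqref{pert},
\[
a^n\le\omega_u^n+2n\eps\,\beta\wedge a^{n-1},\qquad b^n\ge\omega_v^n .
\]
So $a^n$ is non-pluripolar by (F3), and $a^n-b^n\le2n\eps\,\beta\wedge a^{n-1}$ on $G$.

Let $S=\sum_{j=0}^{n-1}a^j\wedge b^{n-1-j}$. Applying Lemma \ref{mass}(iii) in $B'$ with each term of $S$ gives $\int_G(b+\delta\beta)\wedge S\le\int_Ga\wedge S$. All these integrals are finite, so
\[
\delta\int_G\beta\wedge a^{n-1}\le\delta\int_G\beta\wedge S\le\int_G(a^n-b^n)\le2n\eps\int_G\beta\wedge a^{n-1}.
\]
As $\delta>2n\eps$, the integral on the left vanishes. As $a\ge\eps\beta$, the set $G$ has Lebesgue measure zero. An inequality between psh functions that holds almost everywhere holds everywhere, so $G$ is empty. Let $B'$ shrink to $B$.
\end{proof}

\begin{theorem}\label{comp}
Let $u\in\N(\Omega,\omega,\phi)$ and $v\in\D(\Omega,\omega)$, with $v+\rho\le\phi$. If $\omega_u^n$ is non-pluripolar and $\omega_u^n\le\omega_v^n$ on $\{u<v\}$, then $v\le u$.
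\end{theorem}

\begin{proof}
Consider
\[
h=\sup\{g\in\PSH^-(\Omega):v+g\le u\}.
\]
If $\tilde u\in\N(\Omega)$ satisfies $\phi+\tilde u\le u+\rho$, then $\tilde u$ is a competitor. The upper regularization $h^*$ satisfies $v+h^*\le u$ almost everywhere, hence everywhere. Thus $h=h^*$ is a competitor, and $h\in\N(\Omega)$ by (F5).

We check \eqref{star} for $h$, with the zero form and the zero measure. Let $\delta>0$, let $B$ be a small ball, and let $g\in\D(B)$ satisfy $g\preceq h$. Then $g\le0$ by the maximum principle. The function $v'=v+(h\vee g)$ satisfies $v'\le v$ and $\omega_{v'}^n\ge\omega_v^n$ in $\Omega$, and $v'\le u$ outside $B$. Lemma \ref{loc}, applied to $u$ and $v'$, gives $v+g+\delta\psi_B\le u$ in $B$. Hence $h\vee(g+\delta\psi_B)$ is a competitor, which means that $g+\delta\psi_B\le h$.

Proposition \ref{crit} now gives $(dd^ch)^n=0$. By (F5), $h=0$, that is, $v\le u$.
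\end{proof}

Theorem B follows. Its boundary condition gives $v+\rho\le\phi$, because $\phi$ is maximal, and on $\{u<v\}$ we have $F(u,\cdot)\mu\le F(v,\cdot)\nu$.

\subsection{Solution to the Dirichlet problem}

\begin{theorem}\label{exist}
Let $\mu$ be non-pluripolar with $\mu\le(dd^cw)^n$ for some $w\in\E(\Omega)$, and put $c=(\sup F)^{1/n}$. Then \eqref{eq} has a solution $u\in\E(\Omega,\omega)$ with
\begin{equation}\label{bound}
\phi+2\rho+cw\le u+\rho\le\phi .
\end{equation}
If $w\in\K(\Omega)$, then $u\in\K(\Omega,\omega,\phi)$, and $u$ is the only solution in $\N(\Omega,\omega,\phi)$.
\end{theorem}

\begin{proof}
Let
\[
\mathcal S=\{v\in\D(\Omega,\omega):v+\rho\le\phi,\ \ \omega_v^n\ge F(v,\cdot)\mu\},\qquad u=(\sup\mathcal S)^*.
\]
The function $\phi+\rho+cw$ belongs to $\mathcal S$, since $\omega+dd^c(\phi+\rho)\ge0$. This gives \eqref{bound}. By Lemma \ref{max}, $\mathcal S$ is stable under maxima. By Choquet's lemma and \cite{BT82}, some sequence in $\mathcal S$ increases to $u$ outside a pluripolar set, hence $\mu$-almost everywhere. Monotone continuity of the operator and continuity of $F$ give $u\in\mathcal S$.

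It remains to prove that $\omega_u^n\le F(u,\cdot)\mu$. Fix $k\ge1$ and put
\[
f=\max(u,-k)+1/k,\qquad\nu=F(f,\cdot)\mu\le(dd^c(cw))^n.
\]
We check \eqref{star}. Let $v\in\D(B,\omega)$ satisfy $v\preceq u$ and $\omega_v^n\ge\nu$. The number
\[
t=\max\{0,\sup\nolimits_B(v-f)\}
\]
is finite, because $f\ge-k$. Since $v-t\le f$, we have $\omega_{v-t}^n\ge F(v-t,\cdot)\mu$ in $B$.

We claim that $\hat u=u\vee(v-t)$ belongs to $\mathcal S$. The inequality $\omega_{\hat u}^n\ge F(\hat u,\cdot)\mu$ holds in $B$ by Lemma \ref{max} applied to $u$ and $v-t$. It holds on $\Omega\setminus B$ by the same lemma applied to $u$ and $\hat u$. Finally $\hat u+\rho\le\phi$ outside $B$, hence everywhere, because $\phi$ is maximal.

It follows that $v-t\le u\le f-1/k$ in $B$. Thus $\sup_B(v-f)<t$, which forces $t=0$. So $v\le u$, and \eqref{star} holds. Proposition \ref{crit} yields
\[
\omega_u^n\le F\bigl(\max(u,-k)+1/k,\cdot\bigr)\mu .
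\]
Let $k\to\infty$ and use dominated convergence to see that $u$ solves \eqref{eq}.

If $w\in\K(\Omega)$, then $2\rho+cw\in\K(\Omega)$, since $\K(\Omega)$ is a convex cone and $\rho\in\E_0(\Omega)$. So $u\in\K(\Omega,\omega,\phi)$ by \eqref{bound}. Uniqueness follows from \eqref{cone} and Theorem B.
\end{proof}

\begin{remark}
Theorem A cannot extend to classes that are not stable under dilation, as may happen for $\E_\chi$ when \eqref{mod} fails. Indeed, for $\omega=0$, $\phi=0$, $F=c^n$ and $\mu=(dd^cw)^n$ with $w\in\N^a(\Omega)$, the solution is $cw$. In the class $\E$, existence holds by Theorem \ref{exist} but uniqueness fails, as negative constants show.
\end{remark}

\section{High energy classes}\label{sec5}

In this section $\omega=0$, the weight $\chi$ is moderate, and $\mu$ is an arbitrary positive Radon measure. We start from a known estimate; compare \cite{Ben09} and \cite[Theorem 3.4]{Sal23}. For $u,v\in\E_0(\Omega)$,
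\begin{equation}\label{mixed}
\int_\Omega|\chi(u)|(dd^cv)^n\le2^M\bigl(E_\chi(u)+E_\chi(v)\bigr).
\end{equation}
To see this, note that $\{u<-2s\}\subset\{u<v-s\}\cup\{v<-s\}$. The Bedford--Taylor comparison principle then gives
\[
(dd^cv)^n(u<-2s)\le(dd^cu)^n(u<-s)+(dd^cv)^n(v<-s).
\]
Integrate over $s>0$ against $d|\chi(-2s)|$ and use \eqref{mod}.

\begin{theorem}\label{energy}
The following are equivalent.
\begin{itemize}
\item[(1)] $\mu=(dd^cu)^n$ for a unique $u\in\E_\chi(\Omega)$.
\item[(2)] $\chi(v)\in L^1(\mu)$ for all $v\in\E_\chi(\Omega)$.
\item[(3)] For some $C>0$, $\int|\chi(v)|\,d\mu\le C$ whenever $v\in\E_0(\Omega)$ and $E_\chi(v)\le1$.
\item[(4)] For some $A>0$, $\int|\chi(v)|\,d\mu\le A\max(1,E_\chi(v))$ for all $v\in\E_0(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1), and let $u_j\searrow u$ be a sequence in $\E_0(\Omega)$ with bounded $E_\chi$. For $v\in\E_0(\Omega)$, the function $|\chi(v)|$ is lower semicontinuous, so \eqref{mixed} gives
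\[
\int|\chi(v)|\,d\mu\le2^M\bigl(E_\chi(v)+\sup\nolimits_jE_\chi(u_j)\bigr).
\]
This is (4), and (2) follows by monotone convergence. Clearly (4) implies (3).

(3) $\Rightarrow$ (1). Let $K\subset\Omega$ be compact and pluripolar, and let $s>0$. Relative extremal functions of small neighborhoods of $K$ provide $g\in\E_0(\Omega)$ with $g\ge-1$, $g=-1$ on $K$, and arbitrarily small mass \cite{BT82}. We can thus arrange $E_\chi(sg)\le1$, and then $|\chi(-s)|\mu(K)\le C$. Letting $s\to\infty$, we see that $\mu$ is non-pluripolar.

By \cite[Theorem 5.11]{Ceg04}, $\mu=f\,(dd^cg)^n$ for some $g\in\E_0(\Omega)$ and some locally integrable density $f\ge0$. By (F4) there is a decreasing sequence $u_j\in\E_0(\Omega)$ with $(dd^cu_j)^n=\min(f,j)(dd^cg)^n\le\mu$. If $E_\chi(u_j)>1$, choose $t\in(0,1)$ with $E_\chi(tu_j)=1$. Testing (3) on $tu_j$ gives
\[
1=t^n\int|\chi(tu_j)|(dd^cu_j)^n\le t^nC,\qquad\text{so}\qquad E_\chi(u_j)\le t^{-n-M}\le C^{1+M/n}.
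\]
The energies are therefore bounded. By \eqref{mixed} with $v=\rho$, the limit $u=\lim u_j$ is not identically $-\infty$. Hence $u\in\E_\chi(\Omega)$ and $(dd^cu)^n=\mu$. Uniqueness follows from \eqref{cone} and Theorem \ref{comp}.

(2) $\Rightarrow$ (3). If (3) fails, there are $v_j\in\E_0(\Omega)$ with $E_\chi(v_j)\le1$ and $\int|\chi(v_j)|\,d\mu\ge j\,2^{jM}$. By \eqref{mixed}, the measure $\lambda=\sum_{j\ge1}2^{-jn}(dd^cv_j)^n$ satisfies (3), and testing on a small multiple of $\rho$ shows that it is locally finite. By the previous step, $\lambda=(dd^cv)^n$ with $v\in\E_\chi(\Omega)$. Theorem \ref{comp} gives $v\le2^{-j}v_j$. Then \eqref{mod} yields $\int|\chi(v)|\,d\mu\ge j$ for every $j$, contradicting (2).
\end{proof}

\begin{thebibliography}{ACCH09}

\bibitem[ACCH09]{ACCH09} P. {\AA}hag, U. Cegrell, R. Czy\.z and H. H. Pham, \emph{Monge-Amp\`ere measures on pluripolar sets}, J. Math. Pures Appl. 92 (2009), 613--627.

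\bibitem[ALS25]{ALS25} O. Alehyane, C. H. Lu and M. Salouf, \emph{Monge-Amp\`ere equations with prescribed singularities on compact Hermitian manifolds}, arXiv:2511.02339.

\bibitem[BLZ26]{BLZ26} P. Badiane, C. H. Lu and A. Zeriahi, \emph{Complex Monge-Amp\`ere equations on Hermitian manifolds: from bounded to smooth solutions}, arXiv:2610.06473.

\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[Ben09]{Ben09} S. Benelkourchi, \emph{Weighted pluricomplex energy}, Potential Anal. 31 (2009), 1--20.

\bibitem[Ben15]{Ben15} S. Benelkourchi, \emph{Weighted pluricomplex energy II}, Int. J. Partial Differ. Equ. (2015); arXiv:1708.00371.

\bibitem[B{\l}o06]{Blo06} Z. B{\l}ocki, \emph{The domain of definition of the complex Monge-Amp\`ere operator}, Amer. J. Math. 128 (2006), 519--530.

\bibitem[Ceg98]{Ceg98} U. Cegrell, \emph{Pluricomplex energy}, Acta Math. 180 (1998), 187--217.

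\bibitem[Ceg04]{Ceg04} U. Cegrell, \emph{The general definition of the complex Monge-Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem[Ceg08]{Ceg08} U. Cegrell, \emph{A general Dirichlet problem for the complex Monge-Amp\`ere operator}, Ann. Polon. Math. 94 (2008), 131--147.

\bibitem[Ceg12]{Ceg12} U. Cegrell, \emph{Convergence in capacity}, Canad. Math. Bull. 55 (2012), 242--248.

\bibitem[CK06]{CK06} U. Cegrell and S. Ko{\l}odziej, \emph{The equation of complex Monge-Amp\`ere type and stability of solutions}, Math. Ann. 334 (2006), 713--729.

\bibitem[Cz09]{Cz09} R. Czy\.z, \emph{The complex Monge-Amp\`ere operator in the Cegrell classes}, Dissertationes Math. 466 (2009).

\bibitem[DDL23]{DDL23} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\bibitem[GL10]{GL10} B. Guan and Q. Li, \emph{Complex Monge-Amp\`ere equations and totally real submanifolds}, Adv. Math. 225 (2010), 1185--1223.

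\bibitem[GZ07]{GZ07} V. Guedj and A. Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007), 442--482.

\bibitem[HH11]{HH11} L. M. Hai and P. H. Hiep, \emph{Some weighted energy classes of plurisubharmonic functions}, Potential Anal. 34 (2011), 43--56.

\bibitem[KH09]{KH09} N. V. Khue and P. H. Hiep, \emph{A comparison principle for the complex Monge-Amp\`ere operator in Cegrell's classes and applications}, Trans. Amer. Math. Soc. 361 (2009), 5539--5554.

\bibitem[Ko{\l}95]{Kol95} S. Ko{\l}odziej, \emph{The range of the complex Monge-Amp\`ere operator II}, Indiana Univ. Math. J. 44 (1995), 765--782.

\bibitem[Ko{\l}00]{Kol00} S. Ko{\l}odziej, \emph{Weak solutions of equations of complex Monge-Amp\`ere type}, Ann. Polon. Math. 73 (2000), 59--67.

\bibitem[KN15]{KN15} S. Ko{\l}odziej and N. C. Nguyen, \emph{Weak solutions to the complex Monge-Amp\`ere equation on Hermitian manifolds}, Contemp. Math. 644 (2015), 141--158.

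\bibitem[KN23a]{KN23a} S. Ko{\l}odziej and N. C. Nguyen, \emph{The Dirichlet problem for the Monge-Amp\`ere equation on Hermitian manifolds with boundary}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2112.10042.

\bibitem[KN23b]{KN23b} S. Ko{\l}odziej and N. C. Nguyen, \emph{Weak solutions to Monge-Amp\`ere type equations on compact Hermitian manifold with boundary}, J. Geom. Anal. 33 (2023); arXiv:2208.13129.

\bibitem[LN22]{LN22} C. H. Lu and V.-D. Nguyen, \emph{Complex Hessian equations with prescribed singularity on compact K\"ahler manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).

\bibitem[Sal23]{Sal23} M. Salouf, \emph{Degenerate complex Monge-Amp\`ere equations with non-K\"ahler forms in bounded domains}, arXiv:2303.04897.

\end{thebibliography}

\end{document}
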